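\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsthm,amsmath,amssymb,enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newcommand{\E}{\mathbb E}
\newcommand{\Pp}{\mathbb P}
\newcommand{\1}{\mathbf 1}
\newcommand{\dK}{d_{\mathrm K}}
\newcommand{\cA}{\mathcal A}
\newcommand{\cE}{\mathcal E}
\newcommand{\cM}{\mathcal M}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\title{Optimal rates of convergence for additive arithmetic functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Limit laws for additive functions are usually proved by replacing the small prime factors of an integer with independent random variables. The choice of a truncation point costs an unbounded factor in the rate of convergence. We remove this factor for all sequences of polynomial growth and positive level of distribution, by bounding the Kolmogorov distance to the independent model in terms of the concentration function of the model.
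Two classical gaps are closed as a result. First, the distribution functions of $\varphi(n)/n$ and $\sigma(n)/n$ for $n\le x$ differ from their limits by $(e^{-\gamma}+o(1))/\log x$ in the supremum norm. Second, the Erd\H os--Kac theorem for the values of a polynomial, at integers or at primes, holds with the optimal error $1/\sqrt{\log\log x}$. The proof carries over to the sieve a device of Jing, Liu, Wang and Zhou: the cutoff varies with the resolution, and a nested family of events charges each sample point only once.
\end{abstract}

\section{Introduction and main results}

\subsection{Introduction}

Probabilistic number theory rests on the near independence of divisibility by distinct primes. The fundamental lemma of Kubilius \cite{Kubilius} makes this precise for the primes up to $x^{1/u}$, with an error that decays rapidly in $u$; see \cite[Chapter~3]{Elliott} and \cite{TenenbaumCrible}. The larger primes are then estimated trivially. To obtain a rate of convergence one must let $u$ grow with $x$, and the trivial estimate deteriorates accordingly. We ask whether this loss is real. Two classical limit theorems illustrate the question.

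Schoenberg \cite{Schoenberg} proved that $\varphi(n)/n$ has a continuous limiting distribution, and Davenport \cite{Davenport} proved the same for $\sigma(n)/n$. Rates of convergence were studied by Fainleib \cite{Fainleib}. The best uniform error term known to us is
\begin{equation}\label{eq:old}
 O\left(\frac1{\log x}\cdot\frac{\log\log x}{\log\log\log x}\right);
\end{equation}
see Elliott \cite[Chapter~5]{Elliott}, and Tenenbaum and Verwee \cite{TV} for a general effective form of the Erd\H os--Wintner theorem. The error is not $o(1/\log x)$, since the limit laws give mass of that order to intervals of length $1/x$. Their modulus of continuity was determined by Erd\H os \cite{Erdos74} and by Diamond and Rhoads \cite{DR}. The question is whether the second factor in \eqref{eq:old} is needed.

The second example is the theorem of Erd\H os and Kac \cite{EK} on the number $\omega(n)$ of prime divisors of $n$. LeVeque \cite{LeVeque} conjectured the rate $1/\sqrt{\log\log x}$, and R\'enyi and Tur\'an \cite{RT} proved it using Dirichlet series. Probabilistic approaches to the rate were developed by Harper \cite{Harper09} and by Chen, Jaramillo and Yang \cite{CJY}. Halberstam \cite{Halberstam} extended the limit theorem to polynomial values and to shifted primes, where the analytic method is not available. Here the Kubilius model \cite{BVL,Ford} gives LeVeque's rate only up to a factor of about $\log\log\log x$. Upper bounds of the expected order for the individual probabilities are due to Timofeev \cite{Timofeev} and Tenenbaum \cite{Tenenbaum18}. As far as we know, the optimal rate has remained open for shifted primes and for irreducible polynomials of degree at least two.

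We answer both questions by means of one inequality. It is a form of the fundamental lemma for the Kolmogorov distance, in which the usual error is multiplied by a concentration function. In the first problem we also find the exact constant.

\subsection{Main results}\label{sec:results}

For real random variables $X$ and $Y$, put
\[
 \dK(X,Y)=\sup_t|\Pp(X\le t)-\Pp(Y\le t)|.
\]
The letter $p$ denotes a prime. For $z>1$, let $n_z$ be the largest divisor of $n$ whose prime factors are at most $z$. We call $n$ \emph{$z$-smooth} if $n_z=n$.

Fix $\kappa,A\ge1$ and let $D\ge16$. Let $N$ be a random positive integer and $g$ a multiplicative function such that
\begin{equation}\label{eq:hyp}
 N\le D^A,\qquad 1\ge g(p)\ge g(p^2)\ge\dots\ge0,\qquad
 g(p^v)\le\kappa p^{-v}\quad(v\ge1).
\end{equation}
The accuracy of $g$ as a density of divisibility is measured by
\begin{equation}
 R=\sum_{n\le D}2^{\omega(n)}\,|\Pp(n\mid N)-g(n)|.
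\end{equation}
The associated model consists of independent nonnegative integers $V_p$ with $\Pp(V_p\ge v)=g(p^v)$. For a real additive function $f$, define
\begin{equation}
 M_z=\prod_{p\le z}p^{V_p},\qquad S_z=f(M_z),\qquad
 Q_z(h)=\sup_t\Pp(t\le S_z\le t+h).
\end{equation}
Finally, put
\[
 \Delta(y)=\sup\{|f(p^v)|/v:\ p>y,\ v\ge1\},
\]
and assume that $\Delta(1)<\infty$.

\begin{theorem}\label{thm:main}
For $2\le z\le D$, put $z_j=z^{1/2^j}$, $u_j=\log D/\log z_j$ and
\begin{equation}\label{eq:E}
 \cE(z)=\sum_{j\ge0:\ z_j\ge2}e^{-u_j/25}\,Q_z\bigl(\Delta(z_{j+1})\bigr)+R\log\log D.
\end{equation}
There is a constant $C$, depending only on $\kappa$ and $A$, such that
\begin{equation}\label{eq:main}
 \dK\bigl(f(N_z),S_z\bigr)\le C\cE(z),\qquad
 \dK\bigl(f(N),S_D\bigr)\le C\cE(D).
\end{equation}
\end{theorem}

Since $u_j=2^ju_0$, the weights in \eqref{eq:E} have a bounded sum. For instance, if $|f(p^v)|\le v$, the second bound is $O(Q_D(1)+R\log\log D)$. Nothing is assumed about the prime factors of $N$ beyond the level $D$.

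We apply the theorem to polynomial sequences. Let $G\in\mathbb Z[X]$ be nonconstant and without repeated roots, and let $r$ be the number of its irreducible factors over $\mathbb Q$. Let $\varrho(n)$ count the roots of $G$ modulo $n$, and let $\varrho^*(n)$ count those coprime to $n$. For a large integer $x$, put $N=\max\{1,|G(\nu)|\}$, where $\nu$ is chosen in one of two ways.
\begin{enumerate}
\item[(I)] $\nu$ is uniform on $\{1,\dots,x\}$. In this case $g(n)=\varrho(n)/n$.
\item[(P)] $\nu$ is uniform on the primes up to $x$, and $G(0)\ne0$. In this case $g(n)=\varrho^*(n)/\varphi(n)$.
\end{enumerate}

\begin{theorem}\label{thm:euler}
Let $f(n)=\log(n/\varphi(n))$ or $f(n)=\log(\sigma(n)/n)$, and let $S=\sum_pf(p^{V_p})$. In both cases \textup{(I)} and \textup{(P)},
\begin{equation}\label{eq:euler}
 \dK\bigl(f(N),S\bigr)\ll_G\frac1{\log x}.
\end{equation}
If $N$ is uniform on $\{1,\dots,x\}$, then
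\begin{equation}\label{eq:constant}
 \dK\bigl(f(N),S\bigr)\sim\frac{e^{-\gamma}}{\log x}\qquad(x\to\infty),
\end{equation}
where $\gamma$ is Euler's constant.
\end{theorem}

The distance $\dK$ is unchanged by continuous strictly monotone maps. Thus \eqref{eq:constant} gives the exact size of the uniform error in the theorems of Schoenberg and Davenport. The case $G(X)=X-1$ of \eqref{eq:euler} gives the rate for $\varphi(p-1)/(p-1)$, whose limit law is due to K\'atai \cite{Katai}. Proposition~\ref{prop:euler-sharp} shows that \eqref{eq:euler} is sharp for every irreducible $G$.

Let $\Phi$ be the standard normal distribution function, and let $\Omega(n)$ count the prime factors of $n$ with multiplicity.

\begin{theorem}\label{thm:EK}
Let $f$ be real and additive, with $|f(p^v)|\le v$. Put
\[
 a_x=\sum_{p\le x}f(p)g(p),\qquad B_x^2=\sum_{p\le x}f(p)^2g(p),
\]
and suppose $B_x>0$. In both cases \textup{(I)} and \textup{(P)}, uniformly in $f$,
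\begin{equation}\label{eq:EK}
 \sup_y\bigl|\Pp\{f(N)\le a_x+yB_x\}-\Phi(y)\bigr|\ll_G\frac1{B_x}.
\end{equation}
In particular, for $f=\omega$ and $f=\Omega$,
\begin{equation}\label{eq:LeVeque}
 \sup_y\left|\Pp\left\{\frac{f(N)-r\log\log x}{\sqrt{r\log\log x}}\le y\right\}-\Phi(y)\right|
 \ll_G\frac1{\sqrt{\log\log x}}.
\end{equation}
\end{theorem}

The order in \eqref{eq:LeVeque} is optimal for every $G$, by Proposition~\ref{prop:EK-sharp}. We do not obtain asymptotic formulas for the individual probabilities $\Pp(\omega(N)=k)$.

\subsection{Notation, proof strategy and organization}

Constants denoted by $C$, or implied by $O$ and $\ll$, may depend on $\kappa$ and $A$, and in the applications on $G$. We use Mertens' estimates without comment. We also use three elementary facts: $Q_z(h)$ is nonincreasing in $z$; $Q_z(kh)\le\lceil k\rceil Q_z(h)$ for $k>0$; and $|\Pp(X\in I)-\Pp(Y\in I)|\le2\dK(X,Y)$ for every interval $I$.

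To see the source of the loss, truncate at $z=D^{1/u}$. The comparison with the model costs about $u^{-u}$, and the discarded primes change $f(N)$ by $O(u\Delta(z))$. The resulting errors in the two examples are
\[
 u^{-u}+\frac u{\log x}\qquad\text{and}\qquad u^{-u}+\frac u{\sqrt{\log\log x}}.
\]
Neither is of optimal order for any choice of $u$.

Jing, Liu, Wang and Zhou \cite{JLWZ} recently removed a logarithmic loss from the normal approximation of symmetric statistics. They condition on a set of observations that grows with the frequency, and they use a running maximum to make the exceptional events nested. They then evaluate a signed smoothing integral at each sample point before averaging. In this way a sample point pays once, at the frequency where it first enters the nested family.

We use this idea with the primes up to $z_j$ in place of the observations. Fix a threshold $t$. As more primes are revealed, the events on which $f(N)\le t$ has become certain form a nested family, and we apply the sieve to each sample point at the scale where it first enters. The pathwise Fourier integral of \cite{JLWZ} is replaced by the exact decomposition \eqref{eq:split}, so no smoothing kernel is needed. A point that enters late was close to $t$ at the preceding scale. The sieve error, which is relative, is therefore multiplied by a concentration function.

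Splitting integers according to the size of their smooth part is a standard tool for upper bounds, due to Erd\H os \cite{Erdos52} and Shiu \cite{Shiu}. A partition by the first exceptional range of primes appears in Harper's work on moments of the zeta function \cite{Harper13}. For uniform random integers, Arratia \cite{Arratia} constructed a coupling with the model that has a bounded expected number of discrepancies.

Section~\ref{sec:prelim} contains the sieve estimate, a weighted concentration bound, and the facts needed about polynomials. Theorem~\ref{thm:main} is proved in Section~\ref{sec:proof}. Sections~\ref{sec:euler} and \ref{sec:EK} treat Theorems~\ref{thm:euler} and \ref{thm:EK}, together with their optimality.

\section{Preliminary estimates}\label{sec:prelim}

\subsection{A lower bound sieve}

We use the fundamental lemma of the sieve in the following form; see \cite[Lemma~6.8]{FI} or \cite[Lemma~6.3]{IK}. Let $P$ be a product of distinct primes $p\le z$, each satisfying $0\le g(p)\le\min\{1/2,\kappa/p\}$, and let $s\ge1$. There are real numbers $\lambda_d$, supported on the divisors $d\le z^s$ of $P$, such that $|\lambda_d|\le1$ and
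\begin{equation}\label{eq:FL}
 \sum_{d\mid n}\lambda_d\le\1_{\{(n,P)=1\}}\quad(n\ge1),\qquad
 \sum_d\lambda_dg(d)\ge(1-Ce^{-s})\prod_{p\mid P}(1-g(p)).
\end{equation}
No upper bound sieve will be needed.

\begin{lemma}\label{lem:sieve}
Let $2\le z\le D$, $u=\log D/\log z$ and $\alpha=1/(6\log z)$. For every set $\cA$ of $z$-smooth integers,
\begin{equation}\label{eq:sieve}
 \Pp(N_z\in\cA)\ge\Pp(M_z\in\cA)-Ce^{-u/24}\,\E\bigl(M_z^\alpha\1_{\{M_z\in\cA\}}\bigr)-R.
\end{equation}
\end{lemma}

\begin{proof}
Since $M_z^\alpha\ge1$, the assertion is trivial for bounded $u$. As $D\ge2^u$, we may therefore assume that $D^{1/4}$ exceeds both $z$ and $\prod_{p\le2\kappa}p$.

Fix $m\in\cA$ with $m\le D^{1/4}$. Let $q$ be the product of the primes $p\le z$ for which $p\mid m$ or $p\le2\kappa$. Then $q\le D^{1/2}$. Let $P$ be the product of the remaining primes up to $z$, and take $s=u/4$ in \eqref{eq:FL}. With $\mu$ denoting the M\"obius function, the sum $\sum_{k\mid q}\mu(k)\1_{\{mk\mid N\}}$ is the indicator that $N$ and $m$ have the same $p$-adic valuation for all $p\mid q$. In particular it is nonnegative, and so
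\[
 \1_{\{N_z=m\}}\ge\sum_{k\mid q}\sum_{d\mid P}\mu(k)\lambda_d\,\1_{\{mkd\mid N\}}.
\]
Take expectations and replace $\Pp(mkd\mid N)$ by $g(mk)g(d)$. The sum $\sum_{k\mid q}\mu(k)g(mk)$ is the probability that $V_p$ equals the $p$-adic valuation of $m$ for all $p\mid q$. By \eqref{eq:FL}, the main term is thus at least $(1-Ce^{-u/4})\Pp(M_z=m)$.

Now sum over $m$. Every modulus $n=mkd$ that occurs is at most $D$. Given $n$, the squarefree divisor $kd$ determines $m$, hence $q$, and hence $k$ and $d$. Each $n$ therefore occurs at most $2^{\omega(n)}$ times, and
\[
 \Pp(N_z\in\cA)\ge(1-Ce^{-u/4})\,\Pp(M_z\in\cA,\ M_z\le D^{1/4})-R.
\]
Finally, $M_z>D^{1/4}$ implies $M_z^\alpha>e^{u/24}$. This gives \eqref{eq:sieve}.
\end{proof}

\subsection{Concentration with a weight}

Put $\pi_p=\max_v\Pp(V_p=v)$. If $v_0=\lceil\log(2\kappa)/\log2\rceil$, then $\Pp(V_p<v_0)\ge1/2$ by \eqref{eq:hyp}. Hence
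\begin{equation}\label{eq:pi}
 \pi_p\ge\max\{1/(2v_0),\ 1-\kappa/p\}.
\end{equation}
Let $S'$ be obtained from $S_z$ by deleting the terms indexed by a set $\mathcal P$ of primes. Giving each deleted variable its most likely value, we see that for every interval $I$ of length $h$,
\begin{equation}\label{eq:delete}
 \Pp(S'\in I)\le Q_z(h)\prod_{p\in\mathcal P}\pi_p^{-1}.
\end{equation}

\begin{lemma}\label{lem:weight}
Let $\sqrt2\le y\le z$ and $0\le\alpha\le1/(3\log y)$. Then $\E M_y^\alpha\ll1$, and for every interval $I$ of length $h$,
\begin{equation}
 \E\bigl(M_y^\alpha\1_{\{S_y\in I\}}\bigr)\ll\left(\frac{\log z}{\log y}\right)^{\kappa}Q_z(h).
\end{equation}
\end{lemma}

\begin{proof}
Write $m^\alpha=\sum_{d\mid m}\psi(d)$, where $\psi$ is multiplicative and
\[
 0\le\psi(p^v)=p^{\alpha v}-p^{\alpha(v-1)}\le\alpha p^{\alpha v}\log p.
\]
For $p\le y$ we have $p^\alpha\le e^{1/3}<2$, so $\sum_{v\ge1}\psi(p^v)g(p^v)\ll\alpha(\log p)/p$. Consequently,
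\begin{equation}\label{eq:rankin}
 \sum_{d\ y\text{-smooth}}(2v_0)^{\omega(d)}\psi(d)g(d)
 \le\prod_{p\le y}\left(1+\frac{C\alpha\log p}p\right)\ll1.
\end{equation}
This proves the first assertion, because $\Pp(d\mid M_y)=g(d)$.

For the second, condition on the variables $V_p$ with $p\mid d$. Apply \eqref{eq:delete}, deleting the primes that divide $d$ and those in $(y,z]$. By \eqref{eq:pi},
\[
 \Pp(d\mid M_y,\ S_y\in I)\ll g(d)(2v_0)^{\omega(d)}\left(\frac{\log z}{\log y}\right)^{\kappa}Q_z(h).
\]
Multiply by $\psi(d)$, sum over $d$, and use \eqref{eq:rankin}.
\end{proof}

\subsection{Polynomial sequences}

\begin{lemma}\label{lem:poly}
In cases \textup{(I)} and \textup{(P)}, take $D=x^{1/3}$. Then \eqref{eq:hyp} holds with $\kappa$ and $A$ depending only on $G$. Moreover,
\begin{equation}\label{eq:poly}
 R\ll(\log x)^{-3},\qquad \sum_{p\le y}g(p)=r\log\log y+O(1)\quad(y\ge2).
\end{equation}
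\end{lemma}

\begin{proof}
The number $g(p^v)$ is the normalized Haar measure of the set of $p$-adic integers, or units, at which $p^v$ divides $G$. It is therefore nonincreasing in $v$. Since $G$ has no repeated root, $\varrho(p^v)\le C$ by the theorem of Nagell and Ore \cite{Nagell}. This gives \eqref{eq:hyp} and $\varrho(n)\le C^{\omega(n)}$. The second estimate in \eqref{eq:poly} follows from the prime ideal theorem, since $\varrho^*(p)=\varrho(p)$ when $p\nmid G(0)$.

In case (I), $|\Pp(n\mid N)-g(n)|\ll(\varrho(n)+1)/x$, whence $R\ll x^{-1/2}$. In case (P), put $E(n)=\max_{(a,n)=1}|\pi(x;n,a)-\pi(x)/\varphi(n)|$. Then
\[
 \pi(x)\,|\Pp(n\mid N)-g(n)|\le\varrho(n)E(n)+\omega(n)+\deg G.
\]
Trivially $E(n)\ll x/\varphi(n)$ for $n\le D$. The Bombieri--Vinogradov theorem \cite[Chapter~17]{IK} gives $\sum_{n\le D}E(n)\ll_Bx(\log x)^{-B}$ for every $B$. By the Cauchy--Schwarz inequality,
\[
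 \sum_{n\le D}(2C)^{\omega(n)}E(n)
 \ll\Bigl(x\sum_{n\le D}\frac{(2C)^{2\omega(n)}}{\varphi(n)}\Bigr)^{1/2}\Bigl(\sum_{n\le D}E(n)\Bigr)^{1/2}
 \ll\frac x{(\log x)^4}.
\]
The bound for $R$ follows.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:proof}

\subsection{The scale of first entrance}

Let $J$ be the least index with $z_J<2$. Then $1\le J\ll\log\log D$ and $z_J\ge\sqrt2$. Put
\[
 b_0=0,\qquad b_j=Au_j\Delta(z_j)\quad(1\le j\le J).
\]
An integer $n\le D^A$ has at most $Au_j$ prime factors above $z_j$, counted with multiplicity. Therefore
\begin{equation}\label{eq:margin}
 |f(n_z)-f(n_{z_j})|\le b_j\qquad(n\le D^A,\ 0\le j\le J).
\end{equation}

Fix a real number $t$. The primes are revealed in increasing order, so the index $j$ runs from $J$ down to $0$. The sets
\[
 \Bigl\{n:\ \min_{j\le i\le J}\bigl(f(n_{z_i})+b_i\bigr)\le t\Bigr\}
\]
increase as $j$ decreases, and membership in the $j$th set depends only on $n_{z_j}$. First entrance at index $j$ means that $n_{z_j}$ belongs to
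\[
 \cA_j=\{m\ z_j\text{-smooth}:\ f(m)\le t-b_j,\ \ f(m_{z_i})>t-b_i\text{ for all }j<i\le J\}.
\]
Any positive integer $n$ has $n_{z_j}\in\cA_j$ for at most one $j$, and such a $j$ exists if $f(n_z)\le t$. Conversely, if $n\le D^A$ and such a $j$ exists, then $f(n_z)\le t$ by \eqref{eq:margin}. Hence, at every sample point,
\begin{equation}\label{eq:split}
 \1_{\{f(N_z)\le t\}}=\sum_{j=0}^J\1_{\{N_{z_j}\in\cA_j\}},\qquad
 \1_{\{S_z\le t\}}\le\sum_{j=0}^J\1_{\{M_{z_j}\in\cA_j\}}.
\end{equation}
The terms with $j=J$ agree, since $N_{z_J}=M_{z_J}=1$. Applying Lemma~\ref{lem:sieve} to each of the other terms gives
\begin{equation}\label{eq:one-sided}
 \Pp(S_z\le t)-\Pp(f(N_z)\le t)\le C\sum_{j<J}e^{-u_j/24}W_j+JR,
\end{equation}
where
\[
 W_j=\E\bigl(M_{z_j}^{\alpha_j}\1_{\{M_{z_j}\in\cA_j\}}\bigr),\qquad \alpha_j=\frac1{6\log z_j}.
\]

\subsection{The loss at one scale}

\begin{lemma}\label{lem:W}
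For $0\le j<J$, we have $W_j\ll u_j^{\kappa+1}Q_z(\Delta(z_{j+1}))$.
\end{lemma}

\begin{proof}
Put $y=z_{j+1}$, $h=\Delta(y)$ and $\alpha=\alpha_j$. Write $M_{z_j}=M_yK$. The factor $K$ is independent of $M_y$ and has all its prime factors above $y$. On the event $M_{z_j}\in\cA_j$,
\[
 t-b_{j+1}<S_y\le t-f(K)\le t+h\,\Omega(K).
\]
Given $K$, this confines $S_y$ to a union of at most $2Au_j+\Omega(K)+1$ intervals of length $h$. Since $\log z/\log y=2^{j+1}\le2u_j$, Lemma~\ref{lem:weight} gives
\[
 W_j\ll u_j^{\kappa}Q_z(h)\,\E\{K^\alpha(u_j+\Omega(K))\}.
\]
Now $\Omega(K)\le\log K/\log y=12\alpha\log K\le12K^\alpha$. Also $\E K^{2\alpha}\le\E M_{z_j}^{2\alpha}\ll1$, again by Lemma~\ref{lem:weight}. The last expectation is therefore $O(u_j)$.
\end{proof}

\subsection{Completion of the argument}

Since $u^{\kappa+1}e^{-u/24}\ll e^{-u/25}$, Lemma~\ref{lem:W} and \eqref{eq:one-sided} yield
\[
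 \Pp(f(N_z)\le t)\ge\Pp(S_z\le t)-C\cE(z)
\]
for all $t$. The quantity $\cE(z)$ is unchanged when $f$ is replaced by $-f$. This replacement gives $\Pp(f(N_z)<t)\le\Pp(S_z<t)+C\cE(z)$ for all $t$. Taking limits from the right proves the first bound in \eqref{eq:main}.

For the second, take $z=D$. We have $|f(N)-f(N_D)|\le A\Delta(D)$, so
\[
 \dK\bigl(f(N),S_D\bigr)\le\dK\bigl(f(N_D),S_D\bigr)+Q_D\bigl(A\Delta(D)\bigr).
\]
The last term is at most $\lceil A\rceil Q_D(\Delta(z_1))$. Since $u_0=1$, this is a bounded multiple of the term $j=0$ in \eqref{eq:E}. Theorem~\ref{thm:main} follows.\qed

\section{Euler's function and the sum of divisors}\label{sec:euler}

In this section $f$ is one of the two functions in Theorem~\ref{thm:euler}, and $g$ is as in (I) or (P). The value $f(p^v)$ is nondecreasing in $v$, and
\begin{equation}\label{eq:size}
 \frac1{2p}\le f(p^v)\le\frac2p\qquad(v\ge1).
\end{equation}
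In particular $\Delta(y)\le2/y$, and for $y\ge2$,
\begin{equation}\label{eq:tail}
 0\le S-S_y,\qquad \E(S-S_y)\le\sum_{p>y}\frac{2\kappa}{p^2}\ll\frac1{y\log y}.
\end{equation}

\subsection{Level sets and concentration}

The \emph{powerful part} of $m$ is the product of the prime powers $p^v$, $v\ge2$, that divide $m$ exactly. The injectivity used in the next proof is classical.

\begin{lemma}\label{lem:level}
An integer $m$ is determined by its powerful part and the value $f(m)$. For every real $\xi$,
\begin{equation}\label{eq:level}
 \sum_{m:\ f(m)=\xi}\frac1m\le1.
\end{equation}
\end{lemma}

\begin{proof}
For the first assertion it suffices to show that $f$ is injective on squarefree integers. Otherwise $f(a)=f(b)$ for some coprime squarefree $a,b$ with $ab>1$. Let $p$ be the largest prime factor of $ab$, and suppose $p\mid a$. The equation $\varphi(a)b=\varphi(b)a$ forces $p\mid\varphi(a)$, which is impossible. The equation $\sigma(a)b=\sigma(b)a$ forces $p\mid\sigma(a)$, and so $p=3$. But $\sigma(n)/n$ takes distinct values at $n=1,2,3,6$.

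For Euler's function, $f(m)$ thus determines the product $a$ of the primes dividing $m$. A nonempty sum in \eqref{eq:level} equals $1/\varphi(a)$.

For the sum of divisors, suppose first that the level set contains some $m\le5$. Then $(m,\sigma(m))=1$, so every other element would be a proper multiple of $m$. This is impossible, because $\sigma(n)/n$ increases strictly on passing to a proper multiple. If all elements are at least $6$, those with powerful parts $1$ and $4$ are at least $6$ and $12$, respectively. The reciprocals of the powerful numbers have sum $\zeta(2)\zeta(3)/\zeta(6)<1.95$. Hence the sum in \eqref{eq:level} is at most $\frac16+\frac1{12}+(1.95-\frac54)<1$.
\end{proof}

Part (i) of the next lemma is essentially the bound of \cite{Erdos74,DR}. We give a proof for general $g$, which also yields the refinement (ii).

\begin{lemma}\label{lem:conc}
\begin{enumerate}[label=\textup{(\roman*)}]
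\item For $z>1$, we have $Q_z(1/z)\ll1/\log z$.
\item Let $z$ be large, let $H\ge1$, and let $I$ be an interval of length at most $(\log z)/z$. Then $f$ is constant on $\{m\le z^{1/3}:f(m)\in I\}$, and
\[
 \Pp(S_z\in I,\ M_z>H)\ll\frac1{\log z}\left(H^{-1/8}+\frac{\log\log z}{\log z}\right).
\]
\end{enumerate}
\end{lemma}

\begin{proof}
We may assume that $z$ is large. Put $\ell=\log z$, and let $I$ have length $h\le\ell/z$.

For $m\le z^{1/3}$, the number $e^{f(m)}$ is $O(\ell)$ and is rational with denominator at most $z^{1/3}$. Distinct values of $f$ on this range therefore differ by $\gg z^{-2/3}/\ell$, so at most one of them lies in $I$. By \eqref{eq:poly},
\[
 \Pp(M_z=m)\le g(m)\prod_{p\le z,\ p\nmid m}(1-g(p))
 \ll\frac{(e\kappa)^{\omega(m)}}{m\ell}\ll\frac{m^{-3/4}}\ell.
\]
The series $\sum k^{-5/8}$ over powerful $k$ converges. Lemma~\ref{lem:level} now gives
\begin{equation}\label{eq:small-m}
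 \Pp(S_z\in I,\ H\le M_z\le z^{1/3})\ll H^{-1/8}/\ell.
\end{equation}

For larger values of $M_z$, let $S^{(p)}=S_z-f(p^{V_p})$. By independence,
\[
 \E\bigl(\1_{\{S_z\in I\}}\log M_z\bigr)
 =\sum_{p\le z}\sum_{v\ge1}v\log p\;\Pp(V_p=v)\,\Pp\bigl(S^{(p)}+f(p^v)\in I\bigr).
\]
By \eqref{eq:delete}, the terms with $v\ge2$ or $p\le2\kappa$ contribute $O(Q_z(h))$. In the other terms $\Pp(V_p=0)\ge1/2$, so the last probability is at most $2\Pp(S_z+f(p)\in I)$. It follows that
\begin{equation}\label{eq:large-m}
 \Pp(S_z\in I,\ M_z>z^{1/3})
 \ll\frac1\ell\Bigl\{Q_z(h)+\sum_{p\le z}\frac{\log p}p\,\Pp\bigl(S_z+f(p)\in I\bigr)\Bigr\}.
\end{equation}

For a fixed value of $S_z$, consider primes $p<p'$ with $S_z+f(p)$ and $S_z+f(p')$ both in $I$. The derivatives of $\log(1+1/y)$ and $\log(y/(y-1))$ are at most $-1/(2y^2)$ for $y\ge2$. Hence $1/p-1/p'\le2h$, that is,
\begin{equation}\label{eq:ratio}
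 p'/p\le1+2hp'.
\end{equation}
If $h=1/z$, all such primes up to $z$ lie in an interval $[p_0,3p_0]$, over which $\sum(\log p)/p\ll1$. The expression in braces in \eqref{eq:large-m} is then bounded. Together with \eqref{eq:small-m} for $H=1$, this proves (i).

For (ii), part (i) gives $Q_z(h)\le Q_{z/\ell}(\ell/z)\ll1/\ell$. The primes $p\le\ell^2$ and $p>z/\ell^3$ therefore contribute $O((\log\ell)/\ell)$ to the sum in \eqref{eq:large-m}. For fixed $S_z$, the remaining primes that occur lie in an interval $[p_0,p_0(1+2\ell^{-2})]$ with $\ell^2<p_0\le z$, by \eqref{eq:ratio}. Their total weight is at most
\[
 (1+2p_0\ell^{-2})\frac{\log p_0}{p_0}\ll\frac1\ell.
\]
So \eqref{eq:large-m} is $O((\log\ell)/\ell^2)$, and \eqref{eq:small-m} completes the proof.
\end{proof}

\subsection{The upper bound}

Take $D=x^{1/3}$, $2\le z\le D$ and $u=\log D/\log z$. By Lemma~\ref{lem:conc}(i),
\[
 Q_z\bigl(\Delta(z_{j+1})\bigr)\le2Q_{z_{j+1}}(1/z_{j+1})\ll\frac{u_j}{\log x}.
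\]
Since $u_j=2^ju$, Lemma~\ref{lem:poly} gives
\begin{equation}\label{eq:E-euler}
 \cE(z)\ll\frac{e^{-u/30}}{\log x}+\frac1{(\log x)^2}.
\end{equation}
Theorem~\ref{thm:main} thus shows that $\dK(f(N),S_D)\ll1/\log x$. Conditioning on $S-S_D$ and using \eqref{eq:tail}, we also have
\[
 \dK(S_D,S)\le\E\{1+D(S-S_D)\}\,Q_D(1/D)\ll1/\log x.
\]
This proves \eqref{eq:euler}.

\subsection{The exact constant}

Let $N$ be uniform on $\{1,\dots,x\}$, so that $g(n)=1/n$, and put $L=\log x$.

For the lower bound take $t=1/(3x)$. By \eqref{eq:size}, $\Pp(f(N)\le t)=1/x$. On the other hand, \eqref{eq:tail} gives
\[
 \Pp(S\le t)\ge\Pp(M_x=1)\,\Pp(S-S_x\le t)=(e^{-\gamma}+o(1))/L.
\]

For the upper bound, let $\Theta(X,y)$ count the integers up to $X$ with no prime factor $p\le y$. Buchstab's function $w$ is the continuous function on $[1,\infty)$ with $w(v)=1/v$ on $[1,2]$ and $(vw(v))'=w(v-1)$ for $v>2$. It satisfies $1/2\le w\le1$ and $w(v)\to e^{-\gamma}$. Moreover,
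\begin{equation}\label{eq:buchstab}
 \Theta(X,y)=\frac{Xw(\log X/\log y)-y}{\log y}+O\left(\frac X{(\log y)^2}\right)\qquad(X\ge y\ge2);
\end{equation}
see \cite[Chapter~III.6]{TenenbaumBook}. Clearly $\Theta(X,y)=1$ for $1\le X<y$.

\begin{lemma}\label{lem:w}
For $v\ge1$, we have $v\,|w(v)-e^{-\gamma}|<1/2<e^{-\gamma}$.
\end{lemma}

\begin{proof}
On $[1,3]$ we have $vw(v)=1+\max\{0,\log(v-1)\}$, and the claim is checked directly from $e^{-\gamma}=0.5614\ldots$. Let $c_k$ be the supremum of $|w'|$ on $(k,k+1)$. The equation $vw'(v)=w(v-1)-w(v)$ gives $c_2\le1/4$, and $c_k\le\max\{c_{k-1},c_k\}/k$ for $k\ge3$. Hence $c_k\le1/(2\,k!)$. For $k\le v\le k+1$ and $k\ge3$,
\[
 v\,|w(v)-e^{-\gamma}|\le(k+1)\sum_{i\ge k}\frac1{2\,i!}\le\frac{(k+1)^2}{2k\cdot k!}\le\frac49.\qedhere
\]
\end{proof}

\begin{proof}[Proof of the upper bound in \eqref{eq:constant}]
Fix $U\ge3$ and $H\ge1$, and put
\[
 z=x^{1/U},\qquad h=(\log z)/z,\qquad \eta=U(e^{-U/90}+H^{-1/8}).
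\]
We take $x$ large in terms of $U$ and $H$. The constants implied by $O$ and $\ll$ are absolute. For real $t$, let $I=(t-h,t]$ and $\cM=\{m\le H:f(m)\in I\}$. By Lemmas~\ref{lem:level} and \ref{lem:conc}, $f$ is constant on $\cM$, and $\sum_{m\in\cM}1/m\le1$.

We first reduce the problem to the integers with $N_z\in\cM$. Theorem~\ref{thm:main} and \eqref{eq:E-euler}, with $u=U/3$, give
\begin{equation}\label{eq:step1}
 \dK\bigl(f(N_z),S_z\bigr)\ll\eta/L.
\end{equation}
Lemma~\ref{lem:conc}(ii) gives $\Pp(S_z\in I,\ M_z\notin\cM)\ll\eta/L$. Since $\Pp(M_z\in\cM)\ll U/L$, Lemma~\ref{lem:sieve} gives
\[
 \Pp(N_z\in\cM)\ge\Pp(M_z\in\cM)-O(\eta/L).
\]
Subtracting this from the estimate for $\Pp(f(N_z)\in I)$ supplied by \eqref{eq:step1}, we find that
\[
 \Pp(f(N_z)\in I,\ N_z\notin\cM)\ll\eta/L.
\]
Next, $0\le f(N)-f(N_z)\le2U/z\le h$, while $\Pp(S-S_z>h)\ll(\log z)^{-2}$ by \eqref{eq:tail}. Separate the events $f(N_z)\le t-h$ and $S_z\le t-h$, whose probabilities are compared by \eqref{eq:step1}. We obtain, uniformly in $t$,
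\begin{equation}\label{eq:reduction}
 \Pp(f(N)\le t)-\Pp(S\le t)=\sum_{m\in\cM}(P_m-P_m^*)+O(\eta/L),
\end{equation}
where $P_m=\Pp(N_z=m,\ f(N)\le t)$ and $P_m^*=\Pp(M_z=m,\ S\le t)$.

Suppose that $\cM$ is nonempty, and fix $m\in\cM$. Put
\[
 s=t-f(m)\ge0,\qquad Y=\max\{z,1/s\},\qquad v=L/\log Y\in[0,U],
\]
with $Y=\infty$ and $v=0$ if $s=0$. In that case $P_m^*=0$. Otherwise, by \eqref{eq:size}, the event $S-S_z\le s$ forces $V_p=0$ for $z<p\le Y/3$. Conversely, it holds if $V_p=0$ for $z<p\le Y$ and $S-S_Y\le1/Y$. The last condition has probability $1-o(1)$, by \eqref{eq:tail}. Mertens' formula therefore gives, in all cases,
\begin{equation}\label{eq:model}
 mL\,P_m^*=ve^{-\gamma}+o(1).
\end{equation}

The number $xP_m$ counts the integers $k\le x/m$ that have no prime factor up to $z$ and satisfy $f(k)\le s$. An integer $k\le x$ with no prime factor up to $z$ has at most $U$ prime factors. So \eqref{eq:size} gives
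\[
 \Theta(x/m,2UY)\le xP_m\le\Theta(x/m,Y/3).
\]
Consider any sequence of pairs $(x,t)$ with $x\to\infty$. Pass to a subsequence on which $\cM$ is constant and $v$ tends to a limit $v_\infty$. By \eqref{eq:buchstab}, the quantity $mLP_m$ tends to $0$ if $v_\infty<1$, and to $v_\infty w(v_\infty)$ if $v_\infty>1$. If $v_\infty=1$, its limit points lie in $[0,1]$. In each case \eqref{eq:model} and Lemma~\ref{lem:w} show that
\[
 \limsup\,mL\,|P_m-P_m^*|\le e^{-\gamma}.
\]
Since $\sum_{m\in\cM}1/m\le1$, it follows from \eqref{eq:reduction} that
\[
 \limsup_{x\to\infty}L\,\dK\bigl(f(N),S\bigr)\le e^{-\gamma}+O(\eta).
\]
Let $H\to\infty$, and then $U\to\infty$. This completes the proof of Theorem~\ref{thm:euler}.
\end{proof}

\subsection{Optimality}

\begin{proposition}\label{prop:euler-sharp}
If $G$ is irreducible over $\mathbb Q$, then $\dK(f(N),S)\gg_G1/\log x$ in both cases \textup{(I)} and \textup{(P)}.
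\end{proposition}

\begin{proof}
Let $n_0$ be the largest integer with $g(n_0)=1$. It exists by \eqref{eq:hyp}. Put $y=x^{\deg G+1}$ and $t=f(n_0)+1/y$. Since $r=1$, \eqref{eq:poly} gives $\Pp(M_y=n_0)\gg1/\log y$. By \eqref{eq:tail} and independence, $\Pp(S\le t)\gg1/\log x$.

On the arithmetic side, $n_0\mid N$ for all but $O(1)$ values of $\nu$. If in addition $N$ has a prime factor not dividing $n_0$, then $f(N)\ge f(n_0)+1/(2N)>t$ by \eqref{eq:size}. Only $O((\log x)^C)$ integers up to $y$ are composed of primes dividing $n_0$, and each equals $N$ for $O(1)$ values of $\nu$. Hence $\Pp(f(N)\le t)=o(1/\log x)$.
\end{proof}

\section{The Erd\H os--Kac theorem at LeVeque's rate}\label{sec:EK}

\subsection{The upper bound}

\begin{proof}[Proof of Theorem~\ref{thm:EK}]
We may assume that $B_x$ exceeds a large constant. Put $D=x^{1/3}$ and $X_p=f(p^{V_p})$. Since $|X_p|\le V_p$, condition \eqref{eq:hyp} gives
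\begin{gather*}
 \E X_p=f(p)g(p)+O(p^{-2}),\qquad
 \operatorname{Var}X_p=f(p)^2g(p)+O(p^{-2}),\\
 \E|X_p|^3\le f(p)^2g(p)+O(p^{-2}).
\end{gather*}
Also $\sum_{D<p\le x}g(p)\ll1$. Consequently,
\[
 \E S_D=a_x+O(1),\qquad \operatorname{Var}S_D=B_x^2+O(1),\qquad
 \sum_{p\le D}\E|X_p-\E X_p|^3\ll B_x^2.
\]
The Berry--Esseen theorem for independent summands yields
\[
 \sup_y|\Pp(S_D\le a_x+yB_x)-\Phi(y)|\ll1/B_x.
\]
In particular, $Q_D(1)\ll1/B_x$. Since $\Delta\le1$ and $B_x^2\ll\log\log x$, Theorem~\ref{thm:main} and Lemma~\ref{lem:poly} give
\[
 \dK\bigl(f(N),S_D\bigr)\ll Q_D(1)+(\log x)^{-2}\ll1/B_x.
\]
This proves \eqref{eq:EK}. For $f=\omega$ or $\Omega$ we have $a_x=B_x^2=r\log\log x+O(1)$. Replacing $a_x$ and $B_x^2$ by $r\log\log x$ changes the normal distribution function by $O(1/B_x)$, and \eqref{eq:LeVeque} follows.
\end{proof}

\subsection{Optimality}

\begin{proposition}\label{prop:EK-sharp}
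The left side of \eqref{eq:LeVeque} is at least $(1+o(1))(8\pi r\log\log x)^{-1/2}$.
\end{proposition}

\begin{proof}
Put $\lambda=r\log\log x$ and $k=\lfloor\lambda\rfloor$. Since $f(N)$ is an integer, $\Pp(f(N)\le t)$ is constant for $k\le t<k+1$. On this interval $\Phi((t-\lambda)/\sqrt\lambda)$ increases by $(1+o(1))(2\pi\lambda)^{-1/2}$. The supremum of the difference is at least half of this amount.
\end{proof}

\end{document}
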